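\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\xr}{\mathrm{x}}
\newcommand{\vr}{\mathrm{v}}
\newcommand{\wrr}{\mathrm{w}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ar}{\mathfrak{a}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the Dupire regularity of solutions\\
of linear parabolic path-dependent PDEs}
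\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchard and Tan constructed classical solutions, in Dupire's sense, of linear
parabolic path-dependent PDEs whose H\"older coefficients depend on $\xr(t)$ and
$\int_0^t\xr(s)dA_s$, with $A$ continuous and of bounded variation. They also
proved that the associated SDE is weakly well posed. We give a short proof of
their theorem, under weaker conditions on the exponents. The two vertical
derivatives are obtained as the fixed point of a contraction on a space of
continuous functions. No H\"older estimate is needed on the parametrix series, on
the solution or on its derivatives. One inequality of the original statement, the
bound on the first vertical derivative, is false as printed. We give a
counterexample and prove it with a corrected exponent.
\end{abstract}

\noindent{\bf MSC2020 subject classifications:} 35K65, 60H10.

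\section{Introduction}

Let $A$ be a continuous function of bounded variation on $[0,T]$. For $\xr$ in the
space $D([0,T])$ of real c\`adl\`ag paths, put $I_t(\xr):=\int_0^t\xr(s)dA_s$. This
paper is about the path-dependent PDE (PPDE)
\begin{equation}\label{eq:ppde}
\partial_t\vr+\bar\mu\,\partial_\xr\vr+\tfrac12\bar\sigma^2\,\partial^2_\xr\vr
+\bar\ell=0\quad\mbox{on }[0,T)\times D([0,T]),\qquad \vr(T,\cdot)=\bar g,
\end{equation}
written with the derivatives of Dupire \cite{Dupire,CF}, where
\[
(\bar\mu_t,\bar\sigma_t,\bar\ell_t)(\xr):=(\mu_t,\sigma_t,\ell_t)(\xr(t),I_t(\xr)),
\qquad \bar g(\xr):=g(\xr(T),I_T(\xr)).
\]
It is the backward equation of the SDE
\begin{equation}\label{eq:sde}
dX_t=\mu_t(X_t,I_t)\,dt+\sigma_t(X_t,I_t)\,dW_t,\qquad dI_t=X_t\,dA_t .
\end{equation}

For $A_t=t$, \eqref{eq:ppde} is a degenerate equation of Kolmogorov type, on which
there is a large literature, see e.g.~\cite{DFP,CMPZ} and their references.
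Bouchard and Tan \cite[Theorem 2.9]{BT} dropped the absolute continuity of $A$. For
H\"older coefficients and non-degenerate $\sigma$, they showed that
\eqref{eq:ppde} has a classical solution and that \eqref{eq:sde} is weakly well
posed. Their proof follows the classical parametrix method
\cite[Chapter 1]{Friedman}. Its hardest part is a H\"older estimate on the sum of
the parametrix series, which is fed into an estimate on the second derivative of
volume potentials \cite[Lemmas 3.10--3.13]{BT}. Weak uniqueness is then derived
from the PPDE by Markovian selection. We know of no other proof.

We proceed in the opposite order. A single Gaussian bound on the parametrix shows
that every weak solution of \eqref{eq:sde} has the expected density. The series is
never differentiated. For the regularity, we freeze the coefficients at the point
where the derivatives are computed. Duhamel's formula then becomes a closed linear
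equation for $(\partial_\xr\vr,\partial^2_\xr\vr)$, which is a contraction for a
weighted supremum norm. It is derived for mollified coefficients, and solved with
the mollification parameter as an additional variable. This one fixed point gives
the existence of the derivatives, their continuity and their bounds.

Several ingredients are borrowed. The change of variables and the parametrix are
those of \cite{BT}. Testing an arbitrary weak solution against the parametrix is
the idea of Bass and Perkins \cite{BP}, see also Menozzi \cite{Menozzi} and Frikha
and Li \cite{FL}. A priori bounds on derivatives by freezing at the starting point
are found in Chaudru de Raynal \cite{Chaudru}, Menozzi, Pesce and Zhang \cite{MPZ},
and Chaudru de Raynal, Menozzi, Pesce and Zhang \cite{CMPZ}. The last two works are
the closest in method. They do not cover a singular $dA$, and they remove the
mollification by compactness, with H\"older estimates on the derivatives. The fixed
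point replaces that step here. Weighting by the distance to the terminal time is a
standard device for interior estimates. No result of the works mentioned in this
paragraph is used in our proofs.

We obtain the conclusions of \cite[Theorem 2.9]{BT} under weaker conditions, with
one necessary exception: the exponent in the bound on $\partial_\xr\vr$ has to be
changed. Remark \ref{rem:compare} gives the counterexample, and makes explicit two
points that are tacit in \cite{BT}.

Section \ref{sec:main} contains the assumptions and the statements, and Section
\ref{sec:proofs} the proofs. Throughout, $z_1,z_2$ are the components of
$z\in\R^2$, $|z|$ is its Euclidean norm, and $\Nc(M,z)$ is the density at $z$ of
the centered Gaussian law with covariance $M$. The constant $C$ may change from
line to line. Results of \cite{BT} are numbered as in its arXiv version.

\section{Dupire's regularity of the solution}\label{sec:main}

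\subsection{Notations and assumptions}

\paragraph{Dupire's derivatives.}
Write $\xr^s:=\xr(s\wedge\cdot)$. For a functional such that
$F(s,\xr)=F(s,\xr^s)$, set
\[
\partial_tF(s,\xr):=\lim_{h\searrow0}\frac{F(s+h,\xr^s)-F(s,\xr)}{h},\qquad
\partial_\xr F(s,\xr):=\frac{d}{d\eta}F(s,\xr+\eta\one_{[s,T]})\Big|_{\eta=0},
\]
and $\partial^2_\xr F:=\partial_\xr\partial_\xr F$. Let $\Cb([0,t))$ be the set of
such functionals on $[0,t)\times D([0,T])$ that are continuous with respect to
$(s,\xr^s)$, for the uniform norm on paths. We write $F\in\Cb^{1,2}([0,t))$ if $F$,
$\partial_tF$, $\partial_\xr F$ and $\partial_\xr^2F$ belong to $\Cb([0,t))$.

The Skorokhod topology is used in \cite{BT}. The functionals that we construct are
continuous functions of $(s,\xr(s),I_s(\xr))$, so they remain continuous when the
stopped paths are compared in that topology. (The paths have to be stopped: even
$(s,\xr)\mapsto\xr(s)$ is discontinuous for the product topology.)

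\paragraph{Assumptions on $A$.}
For $s<t$, let $\overline A_{s,t}$ be the mean of $A$ on $[s,t]$, and
\[
m_{s,t}:=\frac1{t-s}\int_s^t(A_r-\overline A_{s,t})^2dr,\qquad
\tilde m_{s,t}:=\frac1{t-s}\int_s^t(A_r-A_s)^2dr .
\]

\begin{Assumption}\label{ass:A}
There are $\beta_0,\dots,\beta_4\ge0$ and $C>0$ such that, for $0\le s<t\le T$ and
$h:=t-s$,
\[
C^{-1}h^{-\beta_1}\le\frac{\tilde m_{s,t}}{m_{s,t}}\le Ch^{-\beta_0},\qquad
C^{-1}h^{\beta_3}\le m_{s,t}\le Ch^{\beta_2},\qquad |A_t-A_s|\le Ch^{\beta_4}.
\]
Moreover, $\beta_i':=\beta_i-\beta_0>-1$ for $i=1,2$.
\end{Assumption}

\paragraph{Assumptions on the coefficients.}
Let $\Theta:=\{(s,x,t,y):0\le s<t\le T,\ x,y\in\R^2\}$ and
\[
\wrr_{s,t}(x,y):=\big(x_1-y_1,\ x_2-y_2+(A_t-A_s)y_1\big),\qquad
[z]_\alpha:=|z_1|^{\frac{2\alpha}{1+\beta_1'}}+|z_2|^{\frac{2\alpha}{1+\beta_2'}} .
\]

\begin{Assumption}\label{ass:coef}
The functions $\mu,\sigma$ are continuous on $[0,T]\times\R^2$, with $|\mu|\le\br$
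and $0<\underline\ar\le\sigma^2\le\bar\ar$ for some constants
$\br,\underline\ar,\bar\ar$. The functions $\ell,g$ are Borel. There are
$\alpha,\alpha_\ell,C>0$ such that, for all $x,y\in\R^2$, $s<t$ and $r\in[0,T]$,
\begin{align*}
|\sigma_s(x)-\sigma_t(y)|&\le C\Big((t-s)^\alpha
 +|\wrr_{s,t}(x,y)|^{\frac{2\alpha}{1+\beta_1'}}
 +|\wrr_{s,t}(x,y)|^{\frac{2\alpha}{1+\beta_2'}}\Big),\\
|\mu_r(x)-\mu_r(y)|&\le C[x-y]_\alpha,\\
|\ell_r(x)-\ell_r(y)|&\le C\big(e^{C|x|}+e^{C|y|}\big)[x-y]_{\alpha_\ell},
\qquad |\ell_r(x)|+|g(x)|\le Ce^{C|x|}.
\end{align*}
\end{Assumption}

These are the assumptions of \cite{BT}, apart from the conditions that link the
exponents. Those are recalled in Proposition \ref{prop:BT}.

\subsection{Change of variables, parametrix and idea of the proof}

Following \cite{BT}, set
\[
\Ab_t:=\begin{pmatrix}1&0\\A_t&-1\end{pmatrix}=\Ab_t^{-1},\qquad
e_t:=\begin{pmatrix}1\\A_t\end{pmatrix},\qquad
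Q_{s,t}:=\int_s^te_re_r^\top dr .
\]
Let $(\tilde\mu_t,\tilde\sigma_t,\tilde\ell_t)(x):=(\mu_t,\sigma_t,\ell_t)(\Ab_tx)$,
$\tilde g(x):=g(\Ab_Tx)$ and $a:=\tilde\sigma^2$. By integration by parts, $(X,I)$
solves \eqref{eq:sde} if and only if $Y_t:=\Ab_t(X_t,I_t)^\top$ solves
\begin{equation}\label{eq:Y}
dY_t=e_t\big(\tilde\mu_t(Y_t)\,dt+\tilde\sigma_t(Y_t)\,dW_t\big).
\end{equation}
Its generator is $\Lc_t:=\tilde\mu_t\Dc_t+\frac12a_t\Dc_t^2$, where
$\Dc_t^j\phi(x):=\frac{d^j}{d\eta^j}\phi(x+\eta e_t)|_{\eta=0}$. The map
$\pi_s(\xr):=\Ab_s(\xr(s),I_s(\xr))^\top$ satisfies
\begin{equation}\label{eq:pi}
\pi_s(\xr+\eta\one_{[s,T]})=\pi_s(\xr)+\eta e_s,\qquad
\pi_t(\xr^s)=\pi_s(\xr)\quad\mbox{for }t\ge s .
\end{equation}
Thus, for a functional $u(s,\pi_s(\xr))$, the vertical derivative is $\Dc_su$ and
the horizontal derivative is the right derivative of $u$ in time.

For kernels $k,k'$ on $\Theta$, we write
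\begin{align*}
k_{s,t}\varphi(x)&:=\int k(s,x;t,y)\varphi(y)dy,\\
(k*k')(s,x;t,y)&:=\int_s^t\!\!\int k(s,x;r,z)k'(r,z;t,y)\,dz\,dr,
\end{align*}
space integrals being over $\R^2$. The parametrix is
$Z(s,x;t,y):=\Nc(a_t(y)Q_{s,t},y-x)$. Since $\partial_sQ_{s,t}=-e_se_s^\top$, its
error is
\begin{equation}\label{eq:H}
H:=(\partial_s+\Lc_s)Z=\tilde\mu_s(x)\Dc_sZ+\tfrac12\big(a_s(x)-a_t(y)\big)\Dc_s^2Z,
\end{equation}
where the operators act on $(s,x)$. The candidate transition densities of $Y$ and
of $(X,I)$ are
\begin{equation}\label{eq:p}
p:=Z+Z*\sum_{n\ge1}H^{*n},\qquad f(s,x;t,y):=p(s,\Ab_sx;t,\Ab_ty).
\end{equation}
This is the function $f$ of \cite{BT}. As in that paper, we set
$\fr(s,\xr;t,y):=f(s,(\xr(s),I_s(\xr));t,y)$, $\vr(T,\cdot):=\bar g$ and
\begin{equation}\label{eq:v}
\vr(s,\xr):=\int g(y)\fr(s,\xr;T,y)dy
+\int_s^T\!\!\int\ell_t(y)\fr(s,\xr;t,y)\,dy\,dt,\qquad s<T.
\end{equation}

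The idea of the regularity proof is the following. Over a time $h$, applying
$\Dc_s^2$ to a Gaussian kernel costs a factor $h^{-1-\beta_0}$. On the scale of
that kernel, the coefficients differ from their values at the starting point by
$h^\theta$, for some $\theta>0$. If they are frozen there, the error term in
Duhamel's formula for $\Dc_s^2u$ is therefore controlled by
$\int_0h^{\theta-1-\beta_0}dh$ times the supremum of $|\Dc u|+|\Dc^2u|$. This is
small on short intervals as soon as $\theta>\beta_0$.

\subsection{Main results}

The only relation that we need between the exponents is
\begin{equation}\label{eq:cond}
\beta_0<1\wedge\theta,\qquad\mbox{where}\quad
\theta:=\min\Big\{\alpha,\ \frac{\alpha}{1+\beta_1'},\ \frac{\alpha}{1+\beta_2'},\
\frac{\alpha_\ell}{1+\beta_1'},\ \frac{(1+2\beta_4)\alpha_\ell}{1+\beta_2'}\Big\}.
\end{equation}

\begin{Theorem}\label{thm:main}
Let Assumptions \ref{ass:A} and \ref{ass:coef} and condition \eqref{eq:cond} hold.
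Then $f$ and $\vr$ are well defined, $f$ is continuous on $\Theta$, and the
following holds.

\smallskip\noindent{\rm(i)} $\fr(\cdot;t,y)\in\Cb^{1,2}([0,t))$ for all
$(t,y)\in(0,T]\times\R^2$.

\smallskip\noindent{\rm(ii)} Suppose that $\bar\ell\in\Cb([0,T))$. Then $\vr$
belongs to $\Cb^{1,2}([0,T))$ and solves \eqref{eq:ppde}. For some $C>0$ and all
$(s,\xr)\in[0,T)\times D([0,T])$,
\begin{equation}\label{eq:bounds}
|\partial_\xr\vr(s,\xr)|\le\frac{Ce^{C(|\xr(s)|+|I_s(\xr)|)}}{(T-s)^{(1+\beta_0)/2}},
\qquad
|\partial_t\vr(s,\xr)|+|\partial_\xr^2\vr(s,\xr)|\le
\frac{Ce^{C(|\xr(s)|+|I_s(\xr)|)}}{(T-s)^{1+\beta_0}}.
\end{equation}
If $g$ is continuous, then, for some $C>0$ and all $s\le T$ and $\xr\in C([0,T])$,
\begin{equation}\label{eq:terminal}
\lim_{t\nearrow T}\vr(t,\xr)=\bar g(\xr),\qquad
|\vr(s,\xr)|\le Ce^{C(|\xr(s)|+|I_s(\xr)|)},
\end{equation}
and every solution of \eqref{eq:ppde} in $\Cb^{1,2}([0,T))$ with these two
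properties equals $\vr$ on $[0,T]\times C([0,T])$.

\smallskip\noindent{\rm(iii)} For every initial condition, \eqref{eq:sde} has a
unique weak solution. The process $(X,I)$ is strong Markov with transition density
$f$, and, for all $(s,\xr)\in[0,T]\times D([0,T])$,
\begin{equation}\label{eq:FK}
\vr(s,\xr)=\E\Big[\int_s^T\ell_t(X_t,I_t)dt+g(X_T,I_T)\,\Big|\,
X_s=\xr(s),\ I_s=I_s(\xr)\Big].
\end{equation}
\end{Theorem}

The theorem applies whenever the conditions of \cite[Theorem 2.9]{BT} are met.

\begin{Proposition}\label{prop:BT}
Let Assumptions \ref{ass:A} and \ref{ass:coef} hold, and set
\[
\kappa_0:=\frac{1-\beta_0}2\wedge(\alpha-\beta_0),\qquad
\hat\alpha_\Phi:=\frac12-\beta_0-\frac{(\beta_0-\beta_1)\vee(\beta_3-\beta_2)}2
-\frac{(\beta_0+1-2\alpha)^+}2 .
\]
Suppose, as in \cite{BT}, that there is $\alpha_\Phi$ with
\begin{equation}\label{eq:BT}
0<\alpha_\Phi<\kappa_0\wedge\hat\alpha_\Phi\wedge\min_{i=1,2}\frac{1+\beta_i'}2,
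\qquad
\Big(\frac{2\beta_4+1+\beta_1'}{1+\beta_2'}\wedge1\Big)
\min\{\alpha_\Phi,\alpha_\ell,\alpha\}>\beta_0 .
\end{equation}
Then \eqref{eq:cond} holds.
\end{Proposition}

Condition \eqref{eq:cond} does not involve $\beta_3$. When $\beta_0=0$ it always
holds, whereas \eqref{eq:BT} still requires $\beta_3-\beta_2<1\wedge2\alpha$.

\begin{Remark}[Comparison with the statement in \cite{BT}]\label{rem:compare}
(a) The first bound in \eqref{eq:bounds} is printed in \cite{BT} with the exponent
$1-\kappa_1$, where $\kappa_1:=\kappa_0+\frac{1-\beta_0}2$. That bound is false.
Take $A_t=t$, $\mu=\ell=0$, $\sigma=1$ and $g(x)={\rm sign}(x_1)$. All the
conditions hold with $(\beta_0,\dots,\beta_4)=(0,0,2,2,1)$,
$\alpha=\alpha_\ell=\frac12$ and $\alpha_\Phi=\frac14$. Then $\kappa_1=1$, so
$\partial_\xr\vr(\cdot,0)$ would be bounded. But
\[
\partial_\xr\vr(s,0)=\sqrt{2/\pi}\;(T-s)^{-1/2},
\]
which is exactly the rate in \eqref{eq:bounds}. The printed exponent comes from the
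second term of $p$ in \eqref{eq:p}, and leaves out the leading term $Z$.

\smallskip\noindent(b) The continuity of $\bar\ell$ is not listed in \cite{BT}, but
it is necessary: it follows from \eqref{eq:ppde} if $\vr\in\Cb^{1,2}([0,T))$.
Without it, our proof still gives the continuity and the bounds of
$\partial_\xr\vr$ and $\partial_\xr^2\vr$, and the PPDE in the time-integrated form
\eqref{eq:int}.

\smallskip\noindent(c) As in \cite{BT}, \eqref{eq:terminal} is imposed on
continuous paths, and it can only determine the solution there. Indeed, for
$\mu=\ell=0$, $\sigma=1$ and $r\in(0,T)$, one may add to a solution the functional
$\one_{\{s\ge r\}}(\xr(r)-\xr(r-))(z^3-3(s-r)z)$, where $z:=\xr(s)-\xr(r)$. If
\eqref{eq:terminal} is imposed on all c\`adl\`ag paths that are continuous at $T$,
our proof gives uniqueness on the whole of $[0,T]\times D([0,T])$.
\end{Remark}

\section{Proofs}\label{sec:proofs}

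We use three general facts of stochastic calculus. None of them involves any
non-degeneracy.
\begin{itemize}
\item[(F1)] An SDE with bounded continuous coefficients has a weak solution from
every initial condition $(s,x)$. If, for each $(s,x)$, all these solutions have the
same one-dimensional marginals, then the solution is unique in law and strong
Markov \cite[Sections 6.1--6.2]{SV}.
\item[(F2)] Suppose also that the coefficients have bounded continuous space
derivatives of all orders, and let $\varphi\in C_b^\infty$. Then
$\E[\varphi(Y_t)|Y_s=x]$ solves the backward Kolmogorov equation in the classical
sense. Its $x$-derivatives of all orders are continuous in $(s,x)$, and are
bounded, uniformly in $s\le t\le T$, in terms of the bounds on $\varphi$ and its
derivatives \cite[Sections 2.8--2.9]{Krylov}.
\item[(F3)] If $F\in\Cb^{1,2}([0,T))$ and $X$ is a continuous semimartingale, then
$dF(t,X)=\partial_tF\,dt+\partial_\xr F\,dX_t+\frac12\partial^2_\xr F\,d\langle X\rangle_t$
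on $[0,T)$. See \cite{CF}, and \cite[Theorem 2.1]{CR} for this version without
boundedness conditions. It is only needed for the uniqueness in (ii).
\end{itemize}

\subsection{A priori estimates}

In Sections 3.1 to 3.3, the conditions of Theorem \ref{thm:main} are in force. Set
\[
\nu:=\frac{1+\beta_0}2<1,\qquad |z|_{s,t}:=\langle Q_{s,t}^{-1}z,z\rangle^{1/2},
\qquad G(s,x;t,y):=\Nc(4\bar\ar\,Q_{s,t},y-x).
\]
Since $\Ab_se_r=(1,A_s-A_r)^\top$, the matrix $\Ab_sQ_{s,t}\Ab_s^\top$ has
determinant $(t-s)^2m_{s,t}$ and lower right entry $(t-s)\tilde m_{s,t}$. Therefore
\begin{equation}\label{eq:Q}
\det Q_{s,t}=(t-s)^2m_{s,t}>0,\qquad
|e_s|_{s,t}^2=\frac{\tilde m_{s,t}}{(t-s)m_{s,t}}\le C(t-s)^{-2\nu}.
\end{equation}
Let $\omega(x):=e^{c|x|}$, with $c$ a large enough constant. As $Q$ is additive and
bounded,
\begin{equation}\label{eq:G}
\int G(s,x;r,z)G(r,z;t,y)dz=G(s,x;t,y),\qquad G_{s,t}\omega\le C\omega .
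\end{equation}

\begin{Lemma}\label{lem:est}
Let $(s,x,t,y)\in\Theta$, $h:=t-s$ and $\rho:=|y-x|_{s,t}$. Then
$|\tilde\ell_t|+|\tilde g|\le C\omega$ and
\begin{equation}\label{eq:osc}
|\tilde\sigma_t(y)-\tilde\sigma_s(x)|+|\tilde\mu_t(y)-\tilde\mu_t(x)|
+\frac{|\tilde\ell_t(y)-\tilde\ell_t(x)|}{\omega(x)+\omega(y)}\le Ch^\theta e^\rho .
\end{equation}
Moreover, if $\lambda\in[\underline\ar,\bar\ar]$ and $d=\int_s^tb_re_rdr$ with
$|b|\le\br$, then
\begin{equation}\label{eq:gauss}
e^\rho\,\Big|\frac{d^j}{d\eta^j}\Nc(\lambda Q_{s,t},y-x-d-\eta e_s)\Big|_{\eta=0}
\le Ch^{-j\nu}G(s,x;t,y),\qquad j=0,1,2 .
\end{equation}
\end{Lemma}

\begin{proof}
The growth bound is clear. By the Cauchy--Schwarz inequality,
$|\xi\cdot(y-x)|^2\le\rho^2\int_s^t(\xi\cdot e_r)^2dr$ for all $\xi\in\R^2$. Taking
for $\xi$ the basis vectors, and then $(A_t,-1)^\top$, we get
\[
|y-x|\le Ch^{\frac12}\rho,\qquad |(\Ab_t(y-x))_2|\le Ch^{\frac12+\beta_4}\rho .
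\]
We also have $\wrr_{s,t}(\Ab_sx,\Ab_ty)=\Ab_s(x-y)$. Insert this in Assumption
\ref{ass:coef} and bound the powers of $\rho$ by $Ce^\rho$. Every resulting
exponent of $h$ is at least $\theta$, which proves \eqref{eq:osc}.

Next, with $\xi:=Q_{s,t}^{-1}d$, we have
$|d|_{s,t}^2=\int_s^tb_r\,\xi\cdot e_r\,dr\le\br\sqrt h\,|d|_{s,t}$. Hence
$\rho':=|y-x-d|_{s,t}$ satisfies $|\rho'-\rho|\le\br\sqrt T$. By direct
differentiation, the left-hand side of \eqref{eq:gauss} is at most
\[
Ce^\rho\,|e_s|_{s,t}^j(1+\rho')^j(\det Q_{s,t})^{-\frac12}e^{-\rho'^2/(2\bar\ar)}
\le C|e_s|_{s,t}^j(\det Q_{s,t})^{-\frac12}e^{-\rho^2/(8\bar\ar)},
\]
and we conclude by \eqref{eq:Q}.
\end{proof}

\paragraph{Mollification.}
Let $\chi$ be a smooth probability density supported by the unit ball of $\R^2$.
For $\eps\in(0,1]$, define $\mu^\eps,\sigma^\eps,\ell^\eps,g^\eps$ by convolving
$\tilde\mu,\tilde\sigma,\tilde\ell,\tilde g$ in space with
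$\eps^{-2}\chi(\cdot/\eps)$, after truncating $\tilde\ell$ and $\tilde g$ at
$\pm1/\eps$. These functions have bounded space derivatives of all orders. For
$\eps=0$, the same symbols denote $\tilde\mu,\tilde\sigma,\tilde\ell,\tilde g$. We
define $a^\eps,\Lc^\eps,p^\eps$ from them as before.

The functions $\mu^\eps_t(x)$ and $\sigma_t^\eps(x)$ are continuous in
$(\eps,t,x)$. For each $t$, $\ell_t^\eps(x)$ is continuous in $(\eps,x)$. For
almost every $x$, $g^\eps(x)$ is continuous in $\eps\in[0,1]$. Since $\tilde\sigma$
has a constant sign, we still have $\underline\ar\le a^\eps\le\bar\ar$ and
$|\mu^\eps|\le\br$. Finally, Lemma \ref{lem:est} holds for the mollified functions,
with constants independent of $\eps$. Indeed, truncation is $1$-Lipschitz, $\rho$
depends on $(x,y)$ only through $y-x$, and $\omega(x+z)\le e^c\omega(x)$ for
$|z|\le1$. From now on, $C$ does not depend on $\eps$.

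\begin{Remark}\label{rem:cont}
We shall need the continuity of several integrals in $dz\,dr$ with respect to
$\eps$ and to the end points $(s,x)$, $(t,y)$. The argument is always the same. The
integrand is continuous in these parameters for almost every $(r,z)$. The bound
that proves its integrability also shows that the times $r$ within $\eta$ of the
ends of the interval contribute $o(1)$ as $\eta\to0$, locally uniformly in the
parameters. For the other times, $G(s,x;r,z)\le C_\eta e^{-|z|^2/C_\eta}$ locally
uniformly in $(s,x)$, because $Q$ is continuous and positive definite. Dominated
convergence then applies.
\end{Remark}

\subsection{Wellposedness of the SDE}

\begin{Proposition}\label{prop:density}
The function $p^\eps$ is well defined, is jointly continuous on
$[0,1]\times\Theta$, and satisfies $|p^\eps|\le CG$. For each $\eps\in[0,1]$, the
SDE \eqref{eq:Y} with coefficients $(\mu^\eps,\sigma^\eps)$ is weakly well posed,
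and its solution is strong Markov with transition density $p^\eps$.
\end{Proposition}

\begin{proof}
We omit $\eps$ from the notations.

(i) Let $\kappa:=(1-\nu)\wedge(\theta-\beta_0)>0$. By \eqref{eq:H} and Lemma
\ref{lem:est} with $d=0$, we have $Z\le CG$ and $|H|\le C_0(t-s)^{\kappa-1}G$ for
some $C_0$. Using \eqref{eq:G} and the Beta integral, we get by induction
\begin{equation}\label{eq:Hn}
|H^{*n}|\le\frac{(C_0\Gamma(\kappa))^n}{\Gamma(n\kappa)}(t-s)^{n\kappa-1}G,
\qquad n\ge1 .
\end{equation}
Hence $|Z*H^{*n}|\le Cc_nG$, where
$c_n:=(C_0\Gamma(\kappa)T^\kappa)^n/\Gamma(n\kappa+1)$ is summable. So the series
in \eqref{eq:p} converges and $|p|\le CG$. By Remark \ref{rem:cont} and induction,
all the terms are jointly continuous, and therefore so is $p$.

(ii) Let $Y$ be any weak solution with $Y_s=x$. Fix $t>s$ and a continuous function
$\varphi$ with compact support. The function $(r,z)\mapsto Z_{r,t}\varphi(z)$ is
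bounded. It is $C^{1,2}$ with bounded derivatives on $[s,t']\times\R^2$ for each
$t'<t$, and $(\partial_r+\Lc_r)Z_{r,t}\varphi=H_{r,t}\varphi$. The substitution
$y=z+Q_{r,t}^{1/2}\xi$ and dominated convergence show that
$Z_{r,t}\varphi(Y_r)\to\varphi(Y_t)$ as $r\nearrow t$. It\^o's formula thus gives
\[
\E[\varphi(Y_t)]=Z_{s,t}\varphi(x)+\int_s^t\E[H_{r,t}\varphi(Y_r)]\,dr .
\]
Both sides are integrals of $\varphi$ against finite signed measures, so this
extends to all bounded Borel $\varphi$. We apply it at time $r$ to
$H_{r,t}\varphi$, and iterate:
\[
\E[\varphi(Y_t)]=\Big(Z+\sum_{k=1}^{n-1}Z*H^{*k}\Big)_{s,t}\varphi(x)
+\int_s^t\E\big[(H^{*n})_{r,t}\varphi(Y_r)\big]dr .
\]
By \eqref{eq:Hn}, the last term is at most $c_n\|\varphi\|_\infty$ in absolute
value. Hence $Y_t$ has density $p(s,x;t,\cdot)$, and we conclude by (F1).
\end{proof}

\subsection{$C^2$-regularity}

On $S:=[0,1]\times[0,T)\times\R^2$, define
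\[
u^\eps(s,x):=p^\eps_{s,T}\,g^\eps(x)+\int_s^Tp^\eps_{s,t}\,\ell^\eps_t(x)\,dt .
\]
By Proposition \ref{prop:density}, \eqref{eq:G} and Remark \ref{rem:cont}, this is
a continuous function of $(\eps,s,x)\in S$, and $|u^\eps|\le C\omega$. For
$\eps>0$, (F2) and Fubini's theorem show that $u^\eps$ has bounded continuous space
derivatives of all orders, and that
\begin{equation}\label{eq:int}
u^\eps(s,x)-u^\eps(t,x)=\int_s^t\big(\Lc^\eps_ru^\eps(r,x)+\ell^\eps_r(x)\big)dr,
\qquad s\le t<T .
\end{equation}

\begin{Proposition}\label{prop:C2}
For $j=1,2$, the derivative $\Dc_s^ju^0(s,x)$ exists, is continuous on
$[0,T)\times\R^2$, and is bounded by $C(T-s)^{-j\nu}\omega(x)$. Moreover,
\eqref{eq:int} holds for $\eps=0$.
\end{Proposition}

\begin{proof}
Let $\delta\in(0,\frac12]$, to be chosen below. Given $(\eps,s,x)\in S$, set
$\tau:=s+\delta(T-s)$ and, for $r>s$ and $j=1,2$,
\[
q_j(r,z):=\frac{d^j}{d\eta^j}\,\Nc\Big(a^\eps_s(x)Q_{s,r},\
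z-x-\int_s^r\mu^\eps_{r'}(x)e_{r'}dr'-\eta e_s\Big)\Big|_{\eta=0}.
\]
Note that $\int q_j(r,z)dz=0$. For $U=(U_1,U_2):S\to\R^2$, define $F$ and $KU$ at
$(\eps,s,x)$ by
\begin{align*}
F_j&:=\int q_j(\tau,z)u^\eps(\tau,z)dz
+\int_s^\tau\!\!\int q_j(r,z)\big[\ell^\eps_r(z)-\ell_r^\eps(x)\big]dz\,dr,\\
(KU)_j&:=\int_s^\tau\!\!\int q_j(r,z)
\Big\{\big[\mu^\eps_r(z)-\mu^\eps_r(x)\big]U_1
+\tfrac12\big[a^\eps_r(z)-a^\eps_s(x)\big]U_2\Big\}\,dz\,dr,
\end{align*}
where $U_1$ and $U_2$ are evaluated at $(\eps,r,z)$.

\smallskip
(i) \emph{For $\eps>0$, the pair $V^\eps:=(\Dc_su^\eps,\Dc_s^2u^\eps)$ solves
$V^\eps=F+KV^\eps$.} Fix $(s,x)$ and consider the Gaussian process
\[
\xi_r:=x+\int_s^re_{r'}\big(\mu^\eps_{r'}(x)dr'+\sigma_s^\eps(x)dW_{r'}\big),
\qquad r\ge s .
\]
The function $u^\eps$ is Lipschitz in time and has bounded continuous space
derivatives, which is enough for It\^o's formula (mollify in time). Together with
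\eqref{eq:int}, it gives, for all $\eta\in\R$,
\[
u^\eps(s,x+\eta e_s)=\E\big[u^\eps(\tau,\xi_\tau+\eta e_s)\big]
+\int_s^\tau\E\big[R_r(\xi_r+\eta e_s)\big]dr,
\]
where
\[
R_r(z):=\ell^\eps_r(z)+\big[\mu^\eps_r(z)-\mu^\eps_r(x)\big]\Dc_ru^\eps(r,z)
+\tfrac12\big[a^\eps_r(z)-a^\eps_s(x)\big]\Dc_r^2u^\eps(r,z).
\]
The point $x$ at which the coefficients are frozen does not move with $\eta$. The
derivatives of $R_r$ are bounded uniformly in $r$, so we may differentiate $j$
times in $\eta$ under the time integral. For each $r>s$,
\[
\frac{d^j}{d\eta^j}\E\big[R_r(\xi_r+\eta e_s)\big]\Big|_{\eta=0}
=\int q_j(r,z)R_r(z)dz=\int q_j(r,z)\big[R_r(z)-\ell_r^\eps(x)\big]dz .
\]
In the same way, the term at time $\tau$ gives $\int q_j(\tau,z)u^\eps(\tau,z)dz$.
This proves the claim.

\smallskip
(ii) \emph{$K$ is a contraction.} Let $\mathcal B$ be the Banach space of
continuous maps $U:S\to\R^2$ with
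\[
\|U\|:=\max_{j=1,2}\ \sup_{(\eps,s,x)\in S}\
\frac{(T-s)^{j\nu}|U_j(\eps,s,x)|}{\omega(x)}<\infty .
\]
By Lemma \ref{lem:est}, the product of $|q_j(r,z)|$ and of any of the three square
brackets in $F$ and $K$ is at most $C(r-s)^{\theta-j\nu}G(s,x;r,z)$, with an
additional factor $\omega(x)+\omega(z)$ for the one involving $\ell^\eps$. The
singularity is integrable, because
\[
1+\theta-j\nu\ \ge\ 1+\theta-2\nu\ =\ \theta-\beta_0\ >\ 0 .
\]
Using \eqref{eq:gauss} for the first term of $F_j$, and \eqref{eq:G}, we obtain
$|F_j|\le C\omega(x)\{(\delta(T-s))^{-j\nu}+1\}$. Since $T-r\ge(T-s)/2$ on
$[s,\tau]$, we also obtain
\[
|(KU)_j|\le\frac{C\|U\|\,\omega(x)}{(T-s)^{2\nu}}\int_s^\tau(r-s)^{\theta-j\nu}dr
\le C\delta^{\theta-\beta_0}\,\frac{\|U\|\,\omega(x)}{(T-s)^{j\nu}},
\]
with $C$ independent of $\delta$. By Remark \ref{rem:cont}, $F$ and $KU$ are
continuous on $S$. Hence $F\in\mathcal B$, and we can fix $\delta$ so that $K$ has
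norm at most $\frac12$ on $\mathcal B$. Let $U\in\mathcal B$ be the solution of
$U=F+KU$.

\smallskip
(iii) \emph{Passage to the limit.} The operator $K$ acts separately for each
$\eps$, and the estimate on $KU$ holds for each $\eps$. For fixed $\eps>0$,
$V^\eps$ is bounded, and $V^\eps-U(\eps,\cdot)$ is a fixed point of $K$ by step
(i). So $V^\eps=U(\eps,\cdot)$. Writing $U_0(\eps,\cdot):=u^\eps$, we deduce that,
for $\eps>0$, $j=0,1$ and $\eta\in\R$,
\[
U_j(\eps,s,x+\eta e_s)-U_j(\eps,s,x)=\int_0^\eta U_{j+1}(\eps,s,x+\eta'e_s)\,d\eta' .
\]
As $U_0,U_1,U_2$ are continuous on $S$, this also holds at $\eps=0$. Therefore
$\Dc_s^ju^0=U_j(0,\cdot)$ for $j=1,2$, which gives the continuity and the bounds.
Finally, $\Lc^\eps u^\eps=\mu^\eps U_1+\frac12a^\eps U_2$, so we can let $\eps\to0$
in \eqref{eq:int} by bounded convergence.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:BT}}

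\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|\det\Ab_t|=1$, Proposition \ref{prop:density} with $\eps=0$ shows that $f$
is well defined and continuous, and that $\vr(s,\xr)=u^0(s,\pi_s(\xr))$ for $s<T$.
It also gives (iii), formula \eqref{eq:FK} being \eqref{eq:v} combined with
Fubini's theorem.

\smallskip
We now prove (ii). By \eqref{eq:pi} and Proposition \ref{prop:C2},
$\partial_\xr^j\vr(s,\xr)=\Dc_s^ju^0(s,\pi_s(\xr))$ for $j=1,2$, and
\[
\vr(t,\xr^s)-\vr(s,\xr)=-\int_s^t\Big(\bar\mu\,\partial_\xr\vr
+\tfrac12\bar\sigma^2\partial_\xr^2\vr+\bar\ell\Big)(r,\xr^s)\,dr,\qquad s\le t<T.
\]
The functional under the integral belongs to $\Cb([0,T))$. Hence
$\vr\in\Cb^{1,2}([0,T))$ and \eqref{eq:ppde} holds. The bounds \eqref{eq:bounds}
follow from Proposition \ref{prop:C2} and from the equation, and the growth bound
in \eqref{eq:terminal} from $|u^0|\le C\omega$. If $g$ is continuous, then
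\[
|u^0(t,x')-\tilde g(x)|\le C\int G(t,x';T,y)|\tilde g(y)-\tilde g(x)|dy
+C(T-t)\omega(x')\longrightarrow0
\]
as $(t,x')\to(T,x)$. This gives the limit in \eqref{eq:terminal}.

Let $\vr'\in\Cb^{1,2}([0,T))$ be another solution satisfying \eqref{eq:terminal},
and let $(s,\xr)\in[0,T)\times C([0,T])$. Let $X$ be equal to $\xr$ on $[0,s]$ and
solve \eqref{eq:sde} afterwards. We apply (F3) from time $s$ on, the past being
fixed. It shows that $\vr'(t,X)+\int_s^t\bar\ell_r(X)dr$ is a local martingale on
$[s,T)$. This process is dominated by $C\exp(C\sup_{[0,T]}|X|)$, which is
integrable since $\mu$ and $\sigma$ are bounded. Taking expectations and letting
$t\nearrow T$, we find that $\vr'(s,\xr)$ equals the right-hand side of
\eqref{eq:FK}, that is, $\vr(s,\xr)$.

\smallskip
It remains to prove (i). For $s<t'<t$, the Markov property gives
\[
f(s,x;t,y)=\int f(s,x;t',z)f(t',z;t,y)\,dz
\]
for almost every $y$. This holds for every $y$, because $f(t',\cdot;t,\cdot)$ is
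bounded and $f$ is continuous. So, on $[0,t')$, $\fr(\cdot;t,y)$ is the functional
\eqref{eq:v} associated with the horizon $t'$, with $\ell=0$ and with the bounded
terminal condition $f(t',\cdot;t,y)$. By (ii), it belongs to $\Cb^{1,2}([0,t'))$,
and $t'<t$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BT}]
We first show that Assumption \ref{ass:A}, from which \eqref{eq:Q} was derived,
forces $\beta_1=0$ and $\beta_2\le2$. By Jacobi's formula and \eqref{eq:Q},
\[
\frac{d}{ds}\log\det Q_{s,T}=-|e_s|_{s,T}^2\le-C^{-1}(T-s)^{-1-\beta_1}.
\]
If $\beta_1>0$, then $\det Q_{s,T}$ vanishes faster than any power of $T-s$, which
contradicts $\det Q_{s,T}\ge C^{-1}(T-s)^{2+\beta_3}$. Next, the means of $A$ on
two adjacent intervals $[r,r+h]$ and $[r+h,r+2h]$ differ by at most
$2\sqrt{m_{r,r+2h}}\le Ch^{\beta_2/2}$. If $\beta_2>2$, summing along a regular
subdivision and letting $h\to0$ shows that $A$ is constant, which contradicts
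$m>0$.

Thus $\beta_1'\le0$ and $1+\beta_2'\le3$. We have $\beta_0<1$ because $\kappa_0>0$.
By the second condition in \eqref{eq:BT}, the two terms of $\theta$ that contain
$\alpha_\ell$ are larger than $\beta_0$, and so is $\alpha_\Phi$. Consequently,
\[
\beta_0<\hat\alpha_\Phi\le\frac12-\beta_0-\frac{\beta_0}2-\frac{\beta_0+1-2\alpha}2
=\alpha-2\beta_0 .
\]
The three other terms of $\theta$ are therefore at least $\alpha/3>\beta_0$.
\end{proof}

\end{document}
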